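# Detecting subalgebras via Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boe, Kujawa and Nakano proved that the relative cohomology ring of a stable and polar classical Lie superalgebra is a polynomial ring, detected on two explicit subalgebras. Their proof rests on the restriction theorems of Luna–Richardson and Dadok–Kac. We give a short proof that uses neither. One induction, based on the inverse function theorem and Liouville's theorem, shows both that restriction is surjective and that the Weyl group is generated by reflections. A supplement gives a short proof of their support variety theorems in a stronger form.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$ be a *classical* Lie superalgebra. Thus $\mathfrak g$ is finite dimensional, $\mathfrak g_{\bar0}=\operatorname{Lie}G$ for a connected reductive group $G$, and the adjoint action on $V=\mathfrak g_{\bar1}$ integrates to $G$. Put $R=\mathbb C[V]^G$, let $r$ be its Krull dimension, and set
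$$\mathfrak c_v=\{x\in V:\mathfrak g_{\bar0}x\subseteq\mathfrak g_{\bar0}v\}\qquad(v\in V).$$

We use the terminology of [BKN].

- $\mathfrak g$ is *stable* if all points of some dense Zariski open subset of $V$ have closed orbits.
- $\mathfrak g$ is *polar* if $\dim\mathfrak c_v=r$ for some $v$ with closed orbit.
- A point is *regular* if its orbit has maximal dimension.
- A point $x_0$ is *generic* if it is regular, its orbit is closed, and all points of some dense Zariski open set have stabilizer conjugate to $G_{x_0}$.

A *reflection* is a linear map of finite order whose fixed space is a hyperplane, that is, a pseudoreflection.

For generic $x_0$, put $H=G_{x_0}$, $N=N_G(H)$, $\mathfrak c=\mathfrak c_{x_0}$, and
$$\mathfrak e=\operatorname{Lie}H\oplus\mathfrak c,\qquad \mathfrak f=\operatorname{Lie}N\oplus V^H.$$
Let $W$ be the image of $N_G(\mathfrak c)$ in $GL(\mathfrak c)$.

**Theorem 1** ([BKN, Theorem 4.1.1]). *Let $\mathfrak g$ be stable and polar. Then $\mathfrak e\subseteq\mathfrak f$ are classical subalgebras, and restriction gives isomorphisms of graded superalgebras*
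$$\mathrm H^\bullet(\mathfrak g,\mathfrak g_{\bar0};\mathbb C)\cong \mathrm H^\bullet(\mathfrak f,\mathfrak f_{\bar0};\mathbb C)^{N/N^0}\cong \mathrm H^\bullet(\mathfrak e,\mathfrak e_{\bar0};\mathbb C)^W.$$
*The groups $W$ and $N/N^0$ are finite and act as reflection groups. The cohomology ring of $\mathfrak g$ is a polynomial ring in $r=\dim\mathfrak c$ variables. The restriction maps between the three cohomology rings are integral extensions, and all three rings have Krull dimension $r$.*

Here $N/N^0$ acts on a space of free generators of the cohomology ring of $\mathfrak f$. The subgroup $HN^0/N^0$ necessarily acts trivially, and we show that it is the whole kernel. In particular the action is faithful when $H$ is connected, which is the hypothesis under which [BKN] prove this assertion (in the proof of their Theorem 3.5.2).

### Earlier proofs

The simplest proof of Theorem 1 known to me is the original one; see [GN] for a recent survey of the subject. It quotes:

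- the restriction theorem of Luna and Richardson [LR], which rests on Luna's theory of étale slices;
- the restriction and reflection theorems of Dadok and Kac [DK, Theorems 2.9–2.10];
- Richardson's theorem on generic stabilizers and Luna's criterion for closed orbits.

The usual classification-free treatment of such a Weyl group has two stages. One first identifies the quotient variety $V/\!/G$ with $\mathfrak c/W$. One then deduces that $W$ is a reflection group from a simple connectedness property of the quotient, following Panyushev [P] (see also [Wa]). Lian and Spinelli [LS] recently gave Galois-theoretic criteria for the first stage.

### What is new

The new ingredient is the proof of Theorem 2 below. It shows directly that *a polynomial on $\mathfrak c$ fixed by the reflections in $W$ extends to an invariant polynomial on $V$*. This settles both stages at once. The inductive step works only in a neighbourhood of $\mathfrak c\setminus\{0\}$, and needs no étale slices, birationality or normality of quotients, or fundamental groups. A second application of Theorem 2 replaces the Luna–Richardson theorem. None of the results in the list above is used.

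Several ideas are borrowed, and are reproved where needed. The inequality in Lemma 3 is due to Kempf and Ness [KN]. The orthogonality and finiteness arguments in Lemma 4, and the observation that polarity passes to slices, come from [DK]. The computation of cohomology with trivial coefficients and the use of Shephard–Todd for $N/N^0$ follow [BKN].

Terng [Te] extended reflection invariants from a normal space in real isoparametric geometry. The closest precedent I know for the induction is Torossian's argument for Takiff algebras [To]. That argument starts from a known reflection group and a global rational extension, and uses Jordan decomposition, the codimension of the nilpotent cone and Hartogs' theorem.

### Background

Besides elementary complex analysis and algebraic geometry, we use three textbook facts.

**(F1)** Rational representations of a reductive group are completely reducible. The ring $R$ is finitely generated and separates disjoint closed $G$-stable subsets of $V$ [PV].

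**(F2)** If $K\subseteq G$ is a maximal compact subgroup, then $G=K\exp(i\operatorname{Lie}K)$. The anti-involution $(k\exp X)^*=(\exp X)k^{-1}$ acts as the adjoint in every representation with a $K$-invariant Hermitian form [OV]. A $*$-stable algebraic subgroup is reductive, since it acts completely reducibly in a faithful representation.

**(F3)** A finite linear group has a polynomial ring of invariants if and only if it is generated by reflections [C, ST].

Recall also that the Zariski and Euclidean closures of an orbit agree, and that its boundary consists of orbits of smaller dimension.

## 2. The extension theorem

Let a connected linear algebraic group $L$ act rationally on a finite-dimensional Hermitian space $U$. Assume that the image of $\mathfrak l=\operatorname{Lie}L$ in $\operatorname{End}U$ is closed under adjoints. Call a subspace $\mathfrak c\subseteq U$ a *section* if

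- **(S1)** $\|gx\|\ge\|x\|$ for all $g\in L$ and $x\in\mathfrak c$;
- **(S2)** $U=\mathfrak c+\mathfrak lv$ for some $v\in\mathfrak c$.

Condition (S2) then holds for all $v$ in a dense Zariski open subset of $\mathfrak c$. Differentiating (S1) along $X$ and $iX$ gives $\langle Xx,x\rangle=0$ for $X\in\mathfrak l$ and $x\in\mathfrak c$. By polarization,
$$\mathfrak l\mathfrak c\perp\mathfrak c.\tag{1}$$

Let $W(L,\mathfrak c)$ be the image of $N_L(\mathfrak c)$ in $GL(\mathfrak c)$. By (1), an element of $\mathfrak l$ preserving $\mathfrak c$ kills $\mathfrak c$. So the algebraic group $W(L,\mathfrak c)$ has zero Lie algebra and is finite.

**Theorem 2.** *If $\mathfrak c$ is a section and $W=W(L,\mathfrak c)$, then restriction $\mathbb C[U]^L\to\mathbb C[\mathfrak c]^W$ is an isomorphism, and $W$ is generated by reflections.*

*Proof.* Call a holomorphic function $F$ on an open subset of $U$ *invariant* if $dF_u(Xu)=0$ for all $u$ in its domain and all $X\in\mathfrak l$. For polynomials on $U$ this means $L$-invariance, because $L$ is connected.

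**Uniqueness.** *Let $\Omega\subseteq U$ be a connected open set meeting $\mathfrak c$. An invariant function on $\Omega$ that vanishes on $\Omega\cap\mathfrak c$ is zero.*

Indeed, choose $v\in\Omega\cap\mathfrak c$ satisfying (S2). The action map $L\times\mathfrak c\to U$ is a submersion at $(1,v)$. So the function vanishes near $v$, and hence on $\Omega$.

In particular, restriction is injective. Let $W_{\rm ref}$ be the subgroup generated by the reflections in $W$. It suffices to prove the following.

**Claim.** *Every homogeneous $p\in\mathbb C[\mathfrak c]^{W_{\rm ref}}$ extends to an $L$-invariant polynomial on $U$.*

Indeed, the Claim gives surjectivity and the equality $\mathbb C[\mathfrak c]^{W_{\rm ref}}=\mathbb C[\mathfrak c]^W$. Invariants of a finite group separate its orbits, and $W$ has a free orbit in $\mathfrak c$, so $W_{\rm ref}=W$.

We prove the Claim by induction on $\dim\mathfrak c$. If $\mathfrak c=0$, then $U=0$ and there is nothing to prove.

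**Step 1: dimension one.** Write $\mathfrak c=\mathbb Cv$ with $v$ as in (S2). Then $W=W_{\rm ref}$ is the group of $m$-th roots of unity for some $m$.

By (1) and (S2), $\overline{Lv}$ is an irreducible hypersurface. By (S1) it misses $0$. It therefore has a unique irreducible equation $F$ with $F(0)=1$. Being unique, $F$ is $L$-invariant, and so are its homogeneous components.

If $tv\in\overline{Lv}$, then $t\ne0$, so the orbit of $tv$ has the same dimension as $Lv$ and must equal $Lv$. Hence $F(tv)=0$ exactly when $t\in W$. Since $F(tv)$ is $W$-invariant, it is a polynomial in $t^m$, and therefore
$$F(tv)=(1-t^m)^k\quad\text{for some }k\ge1.$$
The degree $m$ component of $F$ restricts to $-kt^m$, which generates $\mathbb C[\mathfrak c]^W$.

From now on assume $\dim\mathfrak c\ge2$.

**Step 2: $p$ has an invariant holomorphic extension near each $y\in\mathfrak c\setminus\{0\}$.** Put
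$$L'=(L_y)^0,\qquad \Sigma=(\mathfrak ly)^\perp,\qquad U'=\Sigma\cap y^\perp,\qquad\mathfrak c'=\mathfrak c\cap y^\perp.$$
By (1), $\mathfrak c\subseteq\Sigma$. For $X\in\mathfrak l'=\operatorname{Lie}L'$, (1) also gives
$$\|X^*y\|^2=\langle[X,X^*]y,y\rangle=0.$$
So the image of $\mathfrak l'$ is closed under adjoints. It preserves $\mathfrak ly+\mathbb Cy$, and hence also its orthogonal complement $U'$.

We check that $\mathfrak c'$ is a section for $L'$ on $U'$. Condition (S1) is inherited. Take $v$ as in (S2), and let $v'$ be its orthogonal projection to $\mathfrak c'$. Then $\mathfrak l'v'=\mathfrak l'v$, so
$$\dim\mathfrak l'v'\ \ge\ \dim\mathfrak lv-\dim(\mathfrak l/\mathfrak l')=\dim U-\dim\mathfrak c-\dim\mathfrak ly=\dim U'-\dim\mathfrak c'.$$
Since $\mathfrak l'v'\perp\mathfrak c'$, condition (S2) follows.

Write $p(ty+x)=\sum_jt^jp_j(x)$ for $x\in\mathfrak c'$. A reflection in $W(L',\mathfrak c')$, extended so as to fix $y$, is a reflection in $W$. It therefore fixes every $p_j$. By induction, $p_j$ extends to some $P_j\in\mathbb C[U']^{L'}$. Then
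$$P(ty+u)=\sum_jt^jP_j(u)\qquad(u\in U')$$
is an $L'$-invariant polynomial on $\Sigma$ extending $p$.

Choose a vector space complement $\mathfrak m$ to $\mathfrak l'$ in $\mathfrak l$. By the inverse function theorem, $(X,z)\mapsto(\exp X)z$ identifies a neighbourhood of $(0,y)$ in $\mathfrak m\times\Sigma$ with a neighbourhood of $y$ in $U$. Define
$$F_y((\exp X)z)=P(z).$$
Every $g\in L$ near $1$ has the form $(\exp X)g'$, with $X\in\mathfrak m$ near $0$ and $g'\in L'$ near $1$. Hence $F_y(gz)=P(g'z)=P(z)$ for all $(g,z)\in L\times\Sigma$ near $(1,y)$. On a small ball centred at $y$, the function $F_y$ is thus invariant and agrees with $p$ along $\mathfrak c$.

**Step 3: the extension is a polynomial.** If two of these balls meet, their intersection is convex and meets $\mathfrak c$, as one sees by projecting orthogonally to $\mathfrak c$. By uniqueness, the $F_y$ glue to an invariant function $F$ on a neighbourhood of $\mathfrak c\setminus\{0\}$.

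Let $d=\deg p$. For each $\lambda\ne0$, uniqueness also gives $F(\lambda u)=\lambda^dF(u)$ near every point of $\mathfrak c\setminus\{0\}$. Take any partial derivative of $F$ of order $k>d$, in linear coordinates on $U$, and let $\varphi$ be its restriction to $\mathfrak c\setminus\{0\}$. Then
$$\varphi(\lambda y)=\lambda^{d-k}\varphi(y).$$
As $\varphi$ is bounded on the unit sphere, it tends to $0$ at infinity.

Since $\dim\mathfrak c\ge2$, every $y\neq0$ in $\mathfrak c$ lies on an affine complex line in $\mathfrak c$ that misses $0$. On that line $\varphi$ is entire, so it vanishes by Liouville's theorem.

Thus the Taylor series of $F$ at $y$ is a polynomial. Near $y$ this polynomial is invariant and restricts to $p$, so the same holds everywhere. ∎

## 3. Stable polar representations have sections

Return to $G$ and $V$. Fix $K$ as in (F2) and a $K$-invariant Hermitian form on $V$.

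**Lemma 3.** *If $x\perp\mathfrak g_{\bar0}x$, then $\|gx\|\ge\|x\|$ for all $g\in G$, and $G_x$ is $*$-stable.*

*Proof.* Write $g=k\exp X$ as in (F2), so that $X$ acts as a Hermitian operator. Since $e^s\ge1+s$ for real $s$, with equality only at $s=0$,
$$\|gx\|^2=\langle e^{2X}x,x\rangle\ge\langle(1+2X)x,x\rangle=\|x\|^2,$$
with equality only if $Xx=0$. If $gx=x$, it follows that $Xx=0$ and $kx=x$, so $g^*x=x$. ∎

**Lemma 4.** *Let $\mathfrak g$ be stable and polar, and let $x_0$ be generic. After replacing $x_0$ by a $G$-conjugate, the following hold for $\mathfrak c=\mathfrak c_{x_0}$.*

*(a) $\mathfrak c$ is a section of dimension $r$, and $V=\mathfrak c\oplus\mathfrak g_{\bar0}x_0$.*

*(b) If $x\in\mathfrak c$ is regular, $g\in G$ and $gx\in\mathfrak c$, then $g\mathfrak c=\mathfrak c$.*

*(c) $H$ is the pointwise stabilizer of $\mathfrak c$. There is a dense Zariski open set $\mathfrak c^\circ\subseteq\mathfrak c$ of regular points whose stabilizer is $H$.*

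*Proof.* Choose $v$ with closed orbit and $\dim\mathfrak c_v=r$. For now write $\mathfrak c=\mathfrak c_v$. Since $\mathfrak c_{gv}=g\mathfrak c_v$, we may take $v$ shortest in its orbit, so that $v\perp\mathfrak g_{\bar0}v$. For $x\in\mathfrak c$ and $X\in\mathfrak g_{\bar0}$ we have $X^*x\in\mathfrak g_{\bar0}v$, and hence
$$\langle x,Xv\rangle=\langle X^*x,v\rangle=0.$$
Thus $\mathfrak c$ is orthogonal to $\mathfrak g_{\bar0}v=\mathfrak g_{\bar0}\mathfrak c$. Lemma 3 gives (S1).

By (S1) and (F1), the homogeneous invariants of positive degree have no common zero in $\mathfrak c$ except $0$. By the Nullstellensatz, the ideal they generate in $\mathbb C[\mathfrak c]$ contains all forms of large degree. So $\mathbb C[\mathfrak c]$ is a finite $R$-module. As $R$ is a domain of dimension $\dim\mathfrak c$, the map $R\to\mathbb C[\mathfrak c]$ is injective.

Let $u\in V$ be regular with closed orbit. By lying over, there is $x\in\mathfrak c$ at which all invariants take the same values as at $u$. Then $Gu\subseteq\overline{Gx}$ by (F1), and maximality of $\dim Gu$ forces $Gu=Gx$. So every regular closed orbit meets $\mathfrak c$, and we may assume $x_0\in\mathfrak c$.

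By stability, $G\times\mathfrak c\to V$ is therefore dominant. It is a submersion at some point, which we may translate to a point $(1,x)$. Hence $V=\mathfrak c+\mathfrak g_{\bar0}x=\mathfrak c\oplus\mathfrak g_{\bar0}v$.

For regular $x\in\mathfrak c$, the inclusion $\mathfrak g_{\bar0}x\subseteq\mathfrak g_{\bar0}v$ is an equality, so $\mathfrak c_x=\mathfrak c$. Taking $x=x_0$ proves (a). In (b) we get $g\mathfrak c=g\mathfrak c_x=\mathfrak c_{gx}=\mathfrak c$.

Let $Z\subseteq H$ be the pointwise stabilizer of $\mathfrak c$. Let $\mathfrak c^\circ$ consist of the regular points of $\mathfrak c$ with trivial stabilizer in the finite group $W$. By (b), these points have stabilizer $Z$ in $G$. Since $G\mathfrak c^\circ$ is dense and $x_0$ is generic, $Z$ is conjugate to $H$. The two groups have the same dimension and number of components, so $Z=H$. ∎

## 4. Proof of Theorem 1

Conjugating $x_0$ conjugates all the data in the theorem, so we may assume the conclusions of Lemma 4. In particular $\mathfrak c\subseteq V^H$ and $N_G(\mathfrak c)\subseteq N$.

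**The subalgebras.** By Lemma 3, $H$ is $*$-stable, and hence so is its normalizer $N$. Both are reductive by (F2). The group $N$ preserves $V^H$, and equivariance of the bracket gives
$$[V^H,V^H]\subseteq\mathfrak g_{\bar0}^H\subseteq\operatorname{Lie}N.$$
For $x\in\mathfrak c^\circ$, the Jacobi identity $[[x,x],x]=0$ gives $[x,x]\in\operatorname{Lie}G_x=\operatorname{Lie}H$. By density and polarization, $[\mathfrak c,\mathfrak c]\subseteq\operatorname{Lie}H$. Also $[\operatorname{Lie}H,\mathfrak c]=0$. So $\mathfrak e\subseteq\mathfrak f$ are classical subalgebras, with groups $H^0$ and $N^0$.

**The cohomology rings.** For a classical Lie superalgebra $\mathfrak a$, the relative cochains with trivial coefficients are $\operatorname{Hom}_{\mathfrak a_{\bar0}}(S^\bullet\mathfrak a_{\bar1},\mathbb C)$. The differential vanishes because $[\mathfrak a_{\bar1},\mathfrak a_{\bar1}]\subseteq\mathfrak a_{\bar0}$. The three cohomology rings and their restriction maps are therefore
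$$\mathbb C[V]^G\longrightarrow\mathbb C[V^H]^{N^0}\longrightarrow\mathbb C[\mathfrak c].\tag{2}$$
They are graded by polynomial degree, and parity is degree modulo $2$.

**The isomorphisms.** The map $\mathfrak c\oplus\mathfrak g_{\bar0}\to V$ given by $(x,X)\mapsto x+Xx_0$ is surjective and $H$-equivariant. Taking $H$-invariants gives
$$V^H=\mathfrak c+\mathfrak g_{\bar0}^Hx_0=\mathfrak c+(\operatorname{Lie}N)x_0.$$
So $\mathfrak c$ is also a section for the $*$-stable group $N^0$ acting on $V^H$. Put $W_0=W(N^0,\mathfrak c)$. By Theorem 2, both $W$ and $W_0$ are finite reflection groups, and restriction to $\mathfrak c$ identifies (2) with
$$\mathbb C[\mathfrak c]^W\subseteq\mathbb C[\mathfrak c]^{W_0}\subseteq\mathbb C[\mathfrak c].$$
These extensions are integral because $W$ is finite. By (F3), all three rings are polynomial in $r$ variables.

Since $N_G(\mathfrak c)\subseteq N$, the maps (2) induce maps
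$$\mathbb C[V]^G\longrightarrow\mathbb C[V^H]^N\longrightarrow\mathbb C[\mathfrak c]^W.$$
The composite is bijective and the second map is injective. Hence both are isomorphisms, as asserted.

**The group $N/N^0$.** This finite group acts on the graded polynomial ring $B=\mathbb C[V^H]^{N^0}$. Choose an $N$-stable graded complement $E$ to $B_+^2$ in $B_+$. Then $B=S(E)$, and $S(E)^{N/N^0}\cong R$ is polynomial. By (F3), $N/N^0$ acts on $E$ as a reflection group.

To find the kernel, suppose $n\in N$ acts trivially on $B$. The constructible sets $N^0\mathfrak c^\circ$ and $nN^0\mathfrak c^\circ=N^0n\mathfrak c^\circ$ are dense in $V^H$, so they meet. After multiplying $n$ by an element of $N^0$, we have $nx\in\mathfrak c$ for some $x\in\mathfrak c^\circ$. By Lemma 4(b), $n$ normalizes $\mathfrak c$. Its image in $W$ fixes $\mathbb C[\mathfrak c]^{W_0}$ pointwise, and hence lies in $W_0$. Thus $n\in HN^0$. ∎

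## 5. Supplement: support varieties

This section is not needed for Theorem 1. Let $\mathfrak g$ be any classical Lie superalgebra, and let $M\ne0$ be a finite-dimensional supermodule that is semisimple over $\mathfrak g_{\bar0}$. Let $I\subseteq R$ be the annihilator of $\mathrm H^\bullet(\mathfrak g,\mathfrak g_{\bar0};\operatorname{End}M)$. The *support variety* $\mathcal V_{\mathfrak g}(M)$ is the zero set of $I$ in $\operatorname{MaxSpec}R$.

For stable and polar $\mathfrak g$, [BKN, Theorems 6.2.2 and 6.3.2] show that $\mathcal V_{\mathfrak e}(M)/W$ and $\mathcal V_{\mathfrak g}(M)$ agree over a dense open subset of $\operatorname{MaxSpec}R$, and that $\mathcal V_{\mathfrak e}(M)$ is a rank variety. Full equality was proved for type I algebras in [LNZ], and for simple classical algebras in [GGNW]. The following criterion gives it for all stable polar algebras.

Let $\pi:V\to\operatorname{MaxSpec}R$ be the quotient map, and put
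$$X(M)=\{x\in V:\text{ no odd }h\in\operatorname{End}M\text{ satisfies }xh+hx=1\}.$$

**Theorem 5.** *For any classical $\mathfrak g$ and any $x\in V$ with closed orbit, $\pi(x)\in\mathcal V_{\mathfrak g}(M)$ if and only if $x\in X(M)$.*

*Proof.* Identify a relative $p$-cochain $\phi$ with the map $y\mapsto\phi(y,\dots,y)/p!$. Cochains become $\mathfrak g_{\bar0}$-equivariant polynomial maps $\eta:V\to\operatorname{End}M$. Up to signs depending only on degree and parity, which do not affect $I$, the ring $R$ acts by multiplication and the differential is the supercommutator
$$(\delta\eta)(y)=[y,\eta(y)].$$
This is an $R$-linear odd derivation for the pointwise product. Hence $f\in I$ if and only if $f\cdot1$ is a coboundary: if $f\cdot1=\delta\eta$, then $fz=\delta(\eta z)$ for every cocycle $z$.

If $\pi(x)\notin\mathcal V_{\mathfrak g}(M)$, then $f\cdot1=\delta\eta$ for some $f\in R$ with $f(x)\ne0$ and some $\eta$ with odd values. Taking $h=\eta(x)/f(x)$ shows that $x\notin X(M)$.

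Conversely, suppose $[x,h]=1$ with $h$ odd. Write $\operatorname{End}M=A\oplus A'$, where $A$ is the sum of the simple $\mathfrak g_{\bar0}$-submodules that integrate to rational $G$-modules, and $A'$ is the sum of the others. Both summands are stable under $[V,-]$, because $V\otimes A$ and $V^*\otimes A$ are rational. Since $1\in A$, we may assume $h\in A$.

The group $G_x$ is reductive, by Lemma 3 applied to a shortest vector in $Gx$. By averaging, we may assume that $G_x$ fixes $h$. The equivariant morphism $gx\mapsto gh$ on the closed orbit $Gx$ extends to a polynomial map $V\to A_{\bar1}$. By complete reducibility it extends to an equivariant one, $\eta$.

Now $z=\delta\eta$ is a cocycle with even values and $z(x)=1$. By equivariance, the coefficients of the characteristic polynomial of $z(y)$ on $M$ lie in $R$. The Cayley–Hamilton theorem gives $q\in R[T]$ with
$$(\det z)\cdot1=z\,q(z)=\delta(\eta\,q(z)).$$
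So $\det z\in I$, while $(\det z)(x)=1$. ∎

**Corollary 6.** *Let $\mathfrak g$ be stable and polar.*

*(a) For an $\mathfrak e$-supermodule $M$ as above, $\mathcal V_{\mathfrak e}(M)$ consists of $0$ and those $x\in\mathfrak c$ for which $M$ is not projective over the subalgebra $\langle x\rangle$.*

*(b) For a $\mathfrak g$-supermodule $M$ as above,*
$$\mathcal V_{\mathfrak e}(M)/W\cong\mathcal V_{\mathfrak f}(M)/(N/N^0)\cong\mathcal V_{\mathfrak g}(M).$$

As in [BKN], projectivity is meant among supermodules semisimple over the even part.

*Proof.* (a) The group $H^0$ acts trivially on $\mathfrak c$, so Theorem 5 for $\mathfrak e$ gives $\mathcal V_{\mathfrak e}(M)=X(M)$. This set contains $0$. For $x\neq0$, the element $[x,x]$ is central in $\mathfrak e_{\bar0}$, so $x^2$ acts semisimply on $M$. Any $h$ with $xh+hx=1$ commutes with $x^2$, so we may treat the eigenspaces separately.

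An eigenspace with eigenvalue $\lambda\ne0$ is induced from its even part, hence projective, and $h=x/(2\lambda)$ works there. On the zero eigenspace, both projectivity and the existence of $h$ are equivalent to $\ker x=\operatorname{im}x$.

(b) Here we use the Kempf–Ness theorem [KN]: for a $*$-stable algebraic group, a vector that is shortest in its orbit has closed orbit. By (S1), all points of $\mathfrak c$ have closed orbits under both $G$ and $N^0$. By Theorem 5, $\mathcal V_{\mathfrak e}(M)=\mathfrak c\cap X(M)$ is the full preimage of $\mathcal V_{\mathfrak g}(M)$ under $\mathfrak c\to\mathfrak c/W$. It is likewise the full preimage of $\mathcal V_{\mathfrak f}(M)$ under $\mathfrak c\to\mathfrak c/W_0$. Both maps are surjective, so the assertion follows from Theorem 1. ∎
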